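# Proof of a self-induced Bose glass phase in quantum lattice quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that translation-invariant pair interactions alone can produce a Bose glass in two dimensions. The model consists of hard-core lattice bosons with nearest-neighbor hopping and a bounded pair potential that decays faster than any power. For all sufficiently small hopping, the exact ground state is a limit-periodic quasicrystal with zero superfluid stiffness and no condensate. It is nevertheless compressible, with localized particle and hole excitations of arbitrarily low energy. For one species this occurs at a special filling. With a second mobile species it occurs on a set of fillings of that species whose measure is arbitrarily close to one. The proof combines a hierarchical design of the potential with a multiscale unitary transformation.

*Introduction* – Competing interactions can organize matter into patterns with no period, and aperiodic landscapes can localize bosons. The localized phase is the Bose glass (BG), defined as gapless and compressible but not superfluid [1]. It has been found in simulations of quasiperiodic systems [2,3] and observed in an optical quasicrystal [4]. In those settings the landscape is imposed from outside.

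Grossklags *et al.* [5] proposed that a Bose gas can create this landscape itself. Their evidence is a mean-field quasicrystal with estimated superfluid fraction below $10^{-2}$, together with Monte Carlo simulations of a confined patch. Gaplessness is inferred from aperiodicity. Their estimator $\langle|\psi|^{-2}\rangle^{-1}$ also cannot exclude superflow: by the Cauchy–Schwarz inequality it is a lower bound on the mean-field fraction $\min_\varphi\langle|\psi|^2|\mathbf e+\nabla\varphi|^2\rangle$. Later studies of self-organized quantum quasicrystals [6,7], and other proposals for a BG without disorder [8–11], rest on numerics or approximate theories.

Rigorous results cover gapped insulators in external potentials [12], disordered rotators [13] and the disordered Tonks–Girardeau gas [14]. Classical lattice gases can have aperiodic ground states [15], but these may be destroyed by hopping [16] or by small changes of the interaction [17]. The standard stability theorems [18–20] need a gap, which a BG lacks. To our knowledge, no self-induced BG has been established rigorously.

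In this letter we construct one, and prove all three defining properties for the exact ground state in the thermodynamic limit. Our elementary transformation adapts that of Bravyi, Hastings and Michalakis [19] (see also [20]). The hierarchy of levels is inspired by Pöschel's limit-periodic potentials [21]. The new ingredients are a pair potential that builds such a hierarchy spontaneously, and an iteration that continues as the gap tends to zero.

*Model and approach* – We consider two species $s=A,B$ of hard-core bosons on the square lattice,

$$
H=-t\sum_{s,\langle xy\rangle}\big(a^\dagger_{sx}a_{sy}+\text{h.c.}\big)+\tfrac12\sum_{x,y}V^{AA}(x-y)\,\hat n_{Ax}\hat n_{Ay}+\sum_{x,y}V^{AB}(x-y)\,\hat n_{Ax}\hat n_{By}.\tag{1}
$$

Different species may share a site. On a torus of side $L$ we periodize the potentials and take $N_s=\lfloor\rho_sL^2\rfloor$ particles. Let $E(\theta)$ be the ground-state energy with boundary twists $\theta_s\in[-\pi,\pi]^2$, and $e(\rho)$ the convex energy density at $\rho=(\rho_A,\rho_B)$. Distances are in the maximum norm, and $O(r^{-\infty})$ means smaller than every power.

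**Theorem.** *For every $\eta>0$ there exist potentials $V^{AA},V^{AB}=O(|z|^{-\infty})$, a filling $\rho_A$, a set $\mathcal F\subset[0,1]$ of measure at least $1-\eta$, a number $t_0>0$ and a sequence of sizes $L\to\infty$ such that the following hold for all $0<t\le t_0$ and $\rho_B\in\mathcal F$.*

*(i) Quasicrystal. The ground states converge to an average of clustering states $\omega_\sigma$, labeled by occupation patterns $\sigma$, with $|\omega_\sigma(\hat n_{sx})-\sigma_{sx}|\le1/10$. Each density profile has no period and has infinitely many Bragg peaks.*

*(ii) Insulator. $\max_\theta|E(\theta)-E(0)|=O(L^{-\infty})$ and $\omega_\sigma(a^\dagger_{sx}a_{sy})=O(|x-y|^{-\infty})$.*

*(iii) Compressible. The charge gap is $O(L^{-\infty})$, and $\mu=\nabla e(\rho)$ exists. Every subgradient $\mu'$ at $\rho'$ obeys $\mu'-\mu=O(|\rho'-\rho|^{\infty})$, so the inverse compressibility vanishes.*

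*(iv) Gapless. For each $\varepsilon>0$ and each species, a localized particle can be added to $\omega_\sigma$ on a positive density of sites at a cost below $\varepsilon$ in $H-\mu\cdot\hat N$. The same is true for holes.*

*The statements also hold for the one-component gas at filling $\rho_A$, with $B$ absent.*

The mechanism is as follows. At each level the interaction freezes all but one site per species in a large cell. Particles on the remaining sites are almost immobile, so a much weaker interaction can order them at the next level. Each interaction has a range far shorter than the period it creates, so it barely couples the sites that it leaves undecided.

Fix a large even integer $m_0$ and set

$$
m_n=4^nm_0,\qquad \Delta_n=2^{-m_n/8},\qquad \delta_n=\Delta_n^{1/100},\qquad g_n=\Delta_n\delta_n^3,
$$
$$
K=7^{10},\quad p_n=m_n^{14}+1,\quad q_n=p_n+2,\quad M_n=Kp_nq_n,\quad L_n=M_1\cdots M_n,\quad r_n=L_n/m_n^2 ,
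$$

with $L_0=1$. Then $\Delta_{n+1}=\Delta_n^4$, whereas $\log L_{n+1}=O((n+1)(n+\log m_0))$. Hence any fixed power of $L_{n+1}$ is below any fixed positive power of $1/\Delta_n$, for all $n$, once $m_0$ is large. Also $\Delta_n=O(L_{n+1}^{-\infty})$.

At level $n$, $X\lesssim Y$ means $X\le L_{n+1}^CY$, where $C$ denotes absolute constants. We use tori with $L=L_{n_*+1}$ and write $\tau_x$ for translations. An operator is *affine* if it has the form $aL^2+\mu\cdot\hat N$.

A *template* $\mathcal T$ of period $\Lambda$ assigns $0$, $1$ or a star to each site and species, $\Lambda$-periodically. A configuration matches it if they agree away from the stars. The occupations of the stars are the *free bits*. For our templates no configuration matches two different translates, so any $\Lambda\times\Lambda$ square identifies the translate.

Let $G$ be the set of configurations matching some translate. A *defect* is a square of side $2\Lambda$ that matches none, and $\mathcal C_{\mathcal T}$ counts defects. By overlap, a larger square without defects matches a single translate.

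**Lemma 1.** *Let $\Phi=\sum_x\tau_x\phi$ be diagonal, with $\phi$ of range $\ell$. Suppose that on each translate of $\mathcal T$, $\phi$ is a polynomial of degree at most two in the free bits. If $\Phi=0$ on $G$, then $|\Phi|\le C(\Lambda+\ell)^C\|\phi\|\,\mathcal C_{\mathcal T}$.*

*Proof.* Discard the terms within distance $10(\Lambda+\ell)$ of a defect. Expand each remaining term in the free bits of the translate matched locally, and assign its constant part to its period cell. A monomial or cell farther than $20(\Lambda+\ell)$ from all defects collects the same total coefficient as on $G$, namely zero. The other contributions, and the discarded terms, are each at most $4\|\phi\|$. There are at most $C(\Lambda+\ell)^C$ of them per defect. ∎

*Phases of the model* – We first construct the classical patterns. They are successive refinements $\mathcal T_n$ of period $L_n$, with sets $G_n$ and defect counts $\mathcal C_n$. The $A$ stars of $\mathcal T_n$ form $L_n\mathbb Z^2$, and its $B$ stars form $f_n+L_n\mathbb Z^2$ with $|f_n|<L_n/2$. The template $\mathcal T_0$ consists only of stars. Since each cell has one star per species, a translation-invariant energy of degree one in the free bits is affine on $G_n$.

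The potential is $V=\sum_{n\ge1}V_n$, with

$$
V^{AA}_{n+1}(z)=\Delta_{n+1}(J_1+\delta_{n+1}J_2)([z/L_n]),\qquad V^{AB}_{n+1}(z)=\Delta_{n+1}\delta_{n+1}^2J_3([z/L_n]).\tag{2}
$$

Here $[\cdot]$ is the nearest lattice vector, which is unique because $L_n$ is odd. Write $\mathsf V_{n+1}$ for the corresponding energy. On $G_n$, up to affine terms, the $J_i$ act as pair potentials between free bits. We define them in units of $L_n$, dropping the index $n+1$ from $p,q,M$.

**Step 1: anchors.** Let $v_0=0$, $v_i=7^i(1,1)$ and $F=\{0,\pm v_1,\dots,\pm v_8\}\subset\mathbb Z_K^2$. Call the ten points $\pm v_4,\dots,\pm v_8$ *anchors* and the other seven *slots*. There is no nontrivial relation $\sum_{i\ge1} c_iv_i\equiv0$ with $\sum|c_i|\le6$. Thus a nonzero difference $v-v'$ of points of $F$ determines the pair up to $(v,v')\to(-v',-v)$. In particular, distinct translates of $F$ share at most two points.

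We claim that a set $Y$ of at least nine points, with all differences in $F-F$, lies in a translate of $F$. The absence of relations lifts $Y$ to a subset of $\mathbb Z^8$ of $\ell^1$-diameter at most two. At least five of its points have the same parity; put one at the origin. The others of that parity are sums of two signed unit vectors, and any two of them share a summand. Four or more pairwise intersecting pairs have a common element $u$, so all these points are neighbors of $u$. A point of opposite parity must neighbor all five. It equals $u$, since distinct points have at most two common neighbors. This proves the claim.

Set $\chi=1$ on anchor–slot differences, $\chi=0$ on the rest of $F-F$, and $\chi=10K^2$ elsewhere. For the occupied $A$ sites $Y$ of a $K\times K$ window, read modulo $K$, define

$$
h(Y)=\sum_{\{x,y\}\subset Y}\chi(x-y)-10|Y|+100 .
$$

If $Y$ lies in a translate of $F$, with $a$ anchors and $b\le7$ slots occupied, then $h=(10-a)(10-b)$. Otherwise the claim gives $h\ge20$. So $h\ge0$, and it vanishes exactly when $Y$ lies in a translate of $F$ with all anchors occupied.

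Adjacent windows with $h=0$ share at least nine anchors, and so select the same translate. Up to affine terms, the sum of $h$ over windows is the pair energy of $J_1(z)=\chi(z)(K-|z_1|)_+(K-|z_2|)_+$. The resulting template has occupied anchors, starred slots, and no other $A$ bits occupied.

**Step 2: a long period from short ranges.** In cell $c\in\mathbb Z^2$, let $\gamma_c,\alpha_c^\pm,\beta_c^\pm,\zeta_c^\pm$ be the bits at $Kc+v$ for $v=0,\pm v_1,\pm v_2,\pm v_3$. By uniqueness of differences, an even potential controls the following terms independently, for $i,i'\le3$:

- The differences $2v_i+Kc$, $i\ge1$, give $\sum_{c'}\alpha^+_{c'+c}\alpha^-_{c'}$ and its analogs.
- The differences $v_i-v_{i'}$ give same-cell terms such as $\alpha^+\beta^++\alpha^-\beta^-$ and $\gamma(\zeta^++\zeta^-)$.
- The differences $v_i-v_4$ give linear terms such as $\alpha^++\alpha^-$.

When the twin bits $\pm$ are equal, these terms realize the sum over $c$ of

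$$
h_c=\mathsf c_p(\alpha)+\mathsf c_q(\beta)+\big(\alpha_c\beta_c-2\alpha_c\zeta_c-2\beta_c\zeta_c+3\zeta_c\big)+\gamma_c(1-\zeta_c),
$$
$$
\mathsf c_p(\alpha)=\Big(\sum_{c'\in[0,p)^2}\alpha_{c+c'}-1\Big)^2+\sum_{i=1,2}(\alpha_c-\alpha_{c+pe_i})^2 .
$$

The penalties $(\alpha^+-\alpha^-)^2$ and their analogs are also available. Add them with coefficient $Cq^4$ for every cell entering $h_c$. The resulting local function is either zero or at least one. Its sum defines $J_2$, up to affine terms.

Its zeros force equal twins and make $\alpha$ and $\beta$ the indicators of cosets of $p\mathbb Z^2$ and $q\mathbb Z^2$. The bracket is Rosenberg's quadratic penalty [22], which forces $\zeta=\alpha\beta$. The bit $\gamma$ is free where $\zeta=1$ and zero elsewhere.

Since $p$ and $q$ are coprime, all solutions are translates of one template of period $M$. It has one $A$ star per cell, which we place at the origin, flanked by two occupied *markers* at $\pm v_3$. The number of newly occupied $A$ sites per cell is $j^A_{n+1}=10p^2q^2+2p^2+2q^2+2$.

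**Step 3: the landscape seen by $B$.** Let $k_0=1_{[0,Kp)^2}*1_{[0,Kq)^2}$, with support $X_0$. Let $k_1=k_0+k_0(\cdot-v_3)$, with support $X$. Convolution with $k_1$ turns every $Kp$- or $Kq$-periodic pattern into a constant.

Take $J_3=\lambda k_1+k_2$, where $k_2\ge0$ is an integer kernel supported in $X_0$ and $\lambda=1+\sum k_2$. The $B$ bit at $y$ feels the field $u(y)=\sum_xJ_3(x-y)\sigma_{Ax}$, where $\sigma_{Ax}$ are the $A$ bits.

Call $y$ *blocked* if $y+X$ contains a marker. Blocked sites make up a fraction at most $16/p^2$, and their fields exceed all the others. If $y+X$ contains the $A$ star, it also contains a marker. So unblocked fields do not depend on $\gamma$.

For unblocked $y$, the pattern in $y+X_0$ determines $y$ modulo $K$ through the anchors. It then determines $y$ modulo $Kp$ and $Kq$ through $\alpha$ and $\beta$. For distinct unblocked residues, $u(y)-u(y')$ is therefore a nonzero linear form in $k_2$. If the entries of $k_2$ are uniform in $\{0,\dots,M^4\}$, each form vanishes with probability below $M^{-4}$. There are fewer than $M^4$ pairs, so we can fix $k_2$ with all unblocked residues having distinct fields.

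Choose an unblocked residue $y_*$ and put $u_*=u(y_*)$. Up to affine terms, the energy is the sum of the nonnegative integers $(u(y)-u_*)\sigma_{By}+(u_*-u(y))_+$. Their zeros define $\mathcal T_{n+1}$: the $B$ bit is occupied if $u<u_*$, empty if $u>u_*$, and a star at $y_*$. Let $j^B_{n+1}\le M^2-2$ be the number of residues with $u<u_*$. The potential does not depend on the choice of $y_*$.

Call $j^B_{n+1}$ *admissible* if it is positive and $f_{n+1}\equiv f_n+L_ny_*$ satisfies

$$
10r_{n+1}\le|f_{n+1}|\le L_{n+1}/2-10r_{n+1}.\tag{3}
$$

The possible positions form a grid of spacing $L_n\ll r_{n+1}$. Hence all but a fraction $O(m_{n+1}^{-2})$ of the values $0\le j<M^2$ are admissible. Define

$$
\rho_s=\sum_{n\ge1}j^s_n/L_n^2,
$$

and let $\mathcal F$ be the set of $\rho_B$ obtained from admissible sequences. Its measure is $1-O(m_0^{-2})$. We fix one such sequence from now on.

All the $J_i$ are bounded by powers of $M$, and $V_{n+1}$ has range at most $4KqL_n$. It follows that $V=O(|z|^{-\infty})$.

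**Lemma 2.** *After subtracting an affine term, $\mathsf V_{n+1}$ vanishes on $G_{n+1}$ and*

$$
\mathsf V_{n+1}\ge3g_{n+1}\mathcal C_{n+1}-L_{n+1}^C\Delta_{n+1}\mathcal C_n .
$$

*Proof.* Each step refines a template $\mathcal T$ to $\mathcal T'$. On $\mathcal T$, its energy is affine plus a sum of local functions $h$, each zero or at least one. Extend $h$ by zero wherever $\mathcal T$ is not matched nearby. By Lemma 1, the energy differs from the affine term plus $\sum h$ by $\lesssim\mathcal C_{\mathcal T}$.

Every defect of $\mathcal T'$ lies within $O(L_{n+1})$ of a defect of $\mathcal T$ or of a term with $h\ge1$. So the subtracted energy is at least $L_{n+1}^{-C}\mathcal C_{\mathcal T'}-L_{n+1}^C\mathcal C_{\mathcal T}$, and it vanishes on $\mathcal T'$. Add the three inequalities with the weights in Eq. (2). Since $\delta_{n+1}L_{n+1}^{2C}\le1$, the intermediate defect counts have nonnegative coefficients and can be dropped. ∎

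*Quantum fluctuations* – The hopping is much larger than almost all the gaps $g_n$, so it must be removed level by level.

Write interactions as $W=\sum_x\tau_x\sum_iw_i$, with Hermitian terms conserving both particle numbers. A term has *degree* at most $d$ if each nonzero matrix element can be realized by moving particles a total distance at most $d$. Diagonal terms have degree zero, and degree is subadditive under products.

At *scale* $(\ell,d)$, a term has *order* $k\ge1$ if its support has at most $k\ell^2$ sites and diameter at most $k\ell$, and its degree is at most $kd$. Put $[W]_b=\sum_ib^{k_i}\|w_i\|$. Orders are assigned by two rules.

(R1) Enlarging the scale by a factor $\Gamma\ge4$ changes order $k$ to $\lceil k/\Gamma\rceil$. Since $3^{\lceil k/\Gamma\rceil}\le3\cdot2^{k/2}$, the new $[W]_3$ is at most three times the old $[W]_2$. For the terms of old order above $m$ there is an extra factor $2^{-m/2}$.

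(R2) Let $S=\sum_x\tau_x\varsigma$, with $\varsigma$ anti-Hermitian of order one, and suppose $\xi=16\ell^4\|\varsigma\|\le1$. A term of order $k$ meets at most $k\ell^4$ translates of $\varsigma$, and each commutator raises its order by one. So the part of $e^{-S}We^S$ with at least $i$ commutators has $[\,\cdot\,]_2\le\xi^i[W]_3$, because

$$
\sum_{l\ge i}\binom{k+l-1}{l}(\xi/8)^l\,2^{k+l}\le\xi^i(8/3)^k .
$$

At level $n$, let $\Pi$ project onto $G_n$, and let $\Pi_Z$ project onto its restrictions to a square $Z$. A term supported in $Z$ is *inert* if $\Pi_Z$ annihilates it on both sides. It remains inert at later levels.

**Lemma 3.** *Put $m=m_n$ and $g=g_n$, and take a scale with $\ell\ge2L_n$, $4m\ell\le r_{n+1}$ and $md<L_n$. Let $D,R,\Phi$ have order one, and assume:*

- *$D$ is diagonal, vanishes on $G_n$, and satisfies $D\ge g\,\mathcal C_n$ and $[D]_2\le1$.*
- *$R$ is a sum of inert terms, with $\pm R\le D/2$ and $[R]_2\le1$.*
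- *$\Phi$ is diagonal, with $[\Phi]_2\lesssim\Delta_n^4$, and $[W]_2=\epsilon\lesssim\Delta_n^4$.*

*Then there is a generator $S$, with local term $\lesssim\epsilon/g$, such that at scale $(4m\ell,4md)$*

$$
e^{-S}(D+R+\Phi+W)e^S=D+(R+R')+(\Phi+\Phi')+W',\qquad [W']_2\le\Delta_n^{1.9}\epsilon .
$$

*Here $S,R',\Phi'$ have order one. The part $R'$ is inert, with $[R']_2\lesssim\epsilon/g$ and $\pm R'\le g\,\mathcal C_n/20$. The part $\Phi'$ is diagonal, with norm at most that of the diagonal part of $W$.*

*Proof.* Translate the terms of $W$ of order at most $m$ into one square of diameter $m\ell$, and call their sum $w$. With $D^{-1}$ acting on the range of $\Pi^\perp=1-\Pi$, set

$$
Y=\sum_{i=0}^m(-D^{-1}R)^iD^{-1}\Pi^\perp w\,\Pi .
$$

Since $\|D^{-1/2}RD^{-1/2}\|\le1/2$, we have $\|Y\|\le2\epsilon/g$. Moreover

$$
(D+R)Y=\Pi^\perp w\Pi-\mathcal E,\qquad \mathcal E=(-RD^{-1})^{m+1}\Pi^\perp w\Pi .
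$$

Start from $\sigma\in G_n$. An inert term acts only if it meets the region already altered, so each factor $R$ extends that region by at most $\ell$. On the configurations reached, $D\lesssim1$. Therefore $\|\mathcal E\|\lesssim2^{-m}\epsilon/\sqrt g$.

Let $X$ be the square extending $(m+1)\ell$ beyond that of $w$. The amplitudes of $Y|\sigma\rangle$ depend only on $\sigma$ in $X$. Indeed, $D$ of an altered configuration is a local energy difference, and the unaltered margin of $X$ identifies the translate. Hence $Y=y\Pi$ for an operator $y=\Pi_X^\perp y\Pi_X$ supported in $X$, of degree at most $2md$. Treating the $L_n^2$ translates separately gives $\|y\|\le L_n\|Y\|$.

Take $S=\sum_x\tau_x(y^\dagger-y)$. The first-order term

$$
z=w+[D+R,\,y^\dagger-y]
$$

has norm $\lesssim\epsilon/g$ and is supported in the square $Z$ extending $\ell$ beyond $X$. It has order one at the new scale. Because $(D+R)\Pi=y^\dagger\Pi=0$, it satisfies $z\Pi=\Pi w\Pi+\mathcal E$. The margin gives $\Pi w\Pi=\Pi_Zw\Pi$. Treating translates separately again, we obtain

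$$
z=\Pi_Zw\Pi_Z+\Pi_Z^\perp z\Pi_Z^\perp+O(L_n\|\mathcal E\|).
$$

The first term connects configurations that differ only on stars. Moving a particle between stars requires degree at least $L_n>md$, so this term is diagonal. It defines $\Phi'$.

The second term is inert and defines $R'$. Since $\Pi_Z^\perp$ is bounded by the number of defects in $Z$, we have $\pm R'\lesssim(\epsilon/g)\,\mathcal C_n$, which is below $g\,\mathcal C_n/20$.

Everything else goes into $W'$: the error above, the terms of $W$ of order above $m$, and the higher commutators. By (R1) and (R2),

$$
[W']_2\lesssim\epsilon\big(2^{-m}g^{-1/2}+2^{-m/2}+\Delta_n^4/g+\epsilon/g^2\big)\lesssim\Delta_n^{1.94}\epsilon .\qquad∎
$$

Define scales by $\ell_n=10m_n^{10}L_n/p_n$, $d_1=1$ and $d_{n+1}=m_{n+1}^{11}d_n$. They satisfy $m_n\ell_n\le r_n$ and $d_{n+1}<L_n$. Let $H_n$ be the Hamiltonian containing only $V_1,\dots,V_n$, and put $t_0=\Delta_1^5/8$.

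**Proposition.** *For $1\le n\le n_*$ there is a translation-invariant, number-conserving unitary $U_n$ such that*

$$
U_n^\dagger H_nU_n=a_nL^2+\mu_n\cdot\hat N+D_n+R_n+W_n .\tag{4}
$$

*At scale $(\ell_n,d_n)$ we have $[W_n]_2\le\Delta_n^5$, while $D_n$ and $R_n$ have order one and norm at most one. The operator $D_n$ is diagonal and vanishes on $G_n$, the operator $R_n$ is inert, and*

$$
D_n\ge g_n\mathcal C_n+\sum_{k\le n}g_k\mathcal C_k,\qquad \pm R_n\le\tfrac12\sum_{k<n}g_k\mathcal C_k .\tag{5}
$$

*Proof.* For $n=1$, take $U_1=1$ and $R_1=0$, let $W_1$ be the hopping, and use Lemma 2 with $\mathcal C_0=0$. Now assume the statement at level $n$.

Conjugating $\mathsf V_{n+1}$ by $U_n$ replaces each $\hat n_{sx}$ by $\tilde n_{sx}=U_n^\dagger\hat n_{sx}U_n$. Expand this in commutators with the previous generators. By (R1) and (R2), the expansion has weighted norm $[\,\cdot\,]_2\le4$.

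Let $\nu_{sx}$ be its part of order at most $m_n$, which is supported within $r_n$ of $x$. The assigned order depends only on the number of commutators taken with each generator, and all generators commute with $\hat N_s$. Consequently

$$
\sum_x\nu_{sx}=\hat N_s\quad\text{exactly}.\tag{6}
$$

Pass to the scale $(10Kq_{n+1}L_n,\;4m_nd_n)$. Replacing $\tilde n$ by $\nu$ in the conjugated $\mathsf V_{n+1}$, with products symmetrized, makes an error of norm $\lesssim\Delta_{n+1}2^{-m_n/2}=\Delta_n^8$. What remains has order one. Call its diagonal part $\Phi_0$. Put its off-diagonal part, the error and $W_n$ into $W$.

We next compute $\Phi_0$ on $G_n$. By Eq. (3), each $\nu_{sx}$ sees at most one star $f$. Let $b^f_{sx}$ be the change in its diagonal element when that star is filled. By Eq. (6), $\sum_xb^f_{sx}$ equals one for the species of $f$ and zero for the other species.

If two factors see different stars $f$ and $f'$, their supports are disjoint and the diagonal element factorizes. By Eqs. (2) and (3), $V_{n+1}(x-y)$ is constant as $x$ and $y$ range over the two neighborhoods. So the product of the two bits has exactly the same coefficient in $\Phi_0$ as in $\mathsf V_{n+1}$. All other contributions involve at most one bit. Thus $\Phi_0-\mathsf V_{n+1}$ is affine on $G_n$, and Lemma 1 gives

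$$
|\Phi_0-\mathsf V_{n+1}-\text{affine}|\lesssim\Delta_{n+1}\mathcal C_n .\tag{7}
$$

Apply Lemma 3 ten times, starting from $\Phi=\Phi_0$. The scale becomes $(\ell_{n+1},d_{n+1})$, and the remainder is at most $\Delta_n^{3.9+19}\le\Delta_{n+1}^5$. The ten inert additions total at most $g_n\mathcal C_n/2$. This preserves $\pm R\le D/2$ throughout, and gives the bound on $R_{n+1}$.

The diagonal additions sum to an interaction $\Phi_1$ of norm $\lesssim\Delta_n^5$. This holds for the first addition because the large part of $W$ is off-diagonal. It holds for the others because $\epsilon\le\Delta_n^{5.8}$ after one step.

The terms of $\Phi_1$ have range at most $r_{n+1}$, so each sees at most one star of $\mathcal T_{n+1}$. Hence $\Phi_1$ is affine on $G_{n+1}$, and Lemma 1 gives $|\Phi_1-\text{affine}|\le g_{n+1}\mathcal C_{n+1}$. Together with Lemma 2 and Eq. (7), this yields

$$
\Phi_0+\Phi_1-\text{affine}\ge2g_{n+1}\mathcal C_{n+1}-g_n\mathcal C_n .
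$$

The left side vanishes on $G_{n+1}$ and has norm $\lesssim\Delta_{n+1}$. Adding it to $D_n$ gives $D_{n+1}$ and Eq. (5). ∎

*Bose glass properties* – We now prove the theorem. Take $n=n_*$ and $U=U_{n_*}$. The operator norm of $W_{n_*}$ plus all remaining potentials is at most $\kappa=\Delta_{n_*+1}^{0.9}=O(L^{-\infty})$.

The numbers $N_s$ and $N_s\pm1$ all occur in $G_{n_*}$, because $1\le j^s_{n_*+1}\le M_{n_*+1}^2-2$. Equations (4) and (5) therefore give, in these sectors,

$$
|E-a_{n_*}L^2-\mu_{n_*}\cdot N|\le\kappa .\tag{8}
$$

For the ground state $\Psi$, the weight of $U^\dagger\Psi$ outside $G_{n_*}$ is at most $2\kappa/g_{n_*}=O(L^{-\infty})$.

**Stiffness.** Distribute the twist uniformly over the bonds. All norm estimates are unchanged. Consider a term whose assigned diameter $k\ell$ is below $L/2$. We claim that it is an $L$-independent untwisted term conjugated by $\exp(i\sum_{s,x}\theta_s\cdot x\,\hat n_{sx}/L)$ on its support.

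This is true of the hopping. It is preserved by every operation above, since the conjugation respects products and fixes diagonal operators, and assigned diameters never decrease. Only such terms enter $S$, $D_n$, $R_n$, $a_n$ and $\mu_n$. Thus $a_n$ and $\mu_n$ depend on neither $\theta$ nor $L$, and Eq. (8) gives $|E(\theta)-E(0)|\le2\kappa$.

**The limiting state.** For an on-site operator $O$, the truncation of $U_n^\dagger OU_n$ at order $m_n$ is supported within distance $r_n$ and has error $O(2^{-m_n})$. All later generators change it by $O(\Delta_n^2)$. So $U^\dagger OU$ has a limit $\widetilde O$ as $L\to\infty$. This limit can be localized within distance $r$ with error $O(r^{-\infty})$, by operators carrying the same charge as $O$. Also $\|\widetilde O-O\|=O(\Delta_1^2)\|O\|$. Products of on-site operators inherit the limit and its localization.

For $\sigma\in G_\infty=\bigcap_nG_n$, define $\omega_\sigma(O)=\langle\sigma|\widetilde O|\sigma\rangle$. These states are clustering, and their densities lie within $1/10$ of $\sigma$. In $\omega_\sigma(a_{sx}^\dagger a_{sy})$, localize the two factors in disjoint regions. Each then has zero expectation because it is charged. This completes (ii).

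By the Perron–Frobenius theorem $\Psi$ is unique and translation invariant. Hence $U^\dagger\Psi$ gives equal weight to the translates of $\mathcal T_{n_*}$. A fixed local operator cannot connect different translates, and it meets a star for only a fraction $O(L_{n_*}^{-2})$ of them. The ground states therefore converge to $\int\omega_\sigma\,d\sigma$, where $d\sigma$ gives equal weight to the translates at every level.

A period of the density profile would be a period of $\sigma$. It would then lie in every $L_n\mathbb Z^2$, and so be zero. The profile is a limit in the mean of periodic profiles, since it is $L_n$-periodic up to $O(\Delta_n^2)$ except within $r_n$ of a star.

For each $n$ and each species, $\mathcal T_{n+1}$ has an occupied coset and an empty coset that are congruent modulo $L_n$. Their densities differ by at least $4/5$. So there is a Bragg peak in $(2\pi/L_{n+1})\mathbb Z^2\setminus(2\pi/L_n)\mathbb Z^2$. This proves (i).

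**Compressibility.** Equation (8) bounds the charge gap by $4\kappa$. Next, fix $n$ and let $L\to\infty$ in Eq. (4). This gives

$$
|e(\rho')-a_n-\mu_n\cdot\rho'|\le\Delta_{n+1}^{0.9}
$$

on the square of fillings realized by $G_n$. The point $\rho$ lies at least $L_{n+1}^{-2}$ inside that square. By convexity, every subgradient at a point within $L_{n+1}^{-2}/2$ of $\rho$ is within $\Delta_{n+1}^{0.8}$ of $\mu_n$. Since $\Delta_{n+1}=O(L_{n+2}^{-\infty})$, we obtain (iii), with $\mu=\lim\mu_n$.

**Excitations.** Let $\sigma'$ differ from $\sigma\in G_{n_*}$ at one star of $\mathcal T_n$. Then $\sigma'\in G_n$, so $D_n$ and the inert terms created at levels up to $n$ vanish on it. The remaining terms contribute only if they touch that site, and those have total norm $O(\Delta_n^3)$.

Hence $U|\sigma'\rangle$ costs $O(\Delta_n^3)+2\kappa$ relative to $U|\sigma\rangle$ in $H-\mu_{n_*}\cdot\hat N$. The uniform localization bounds allow us to pass to infinite volume. There $\omega_{\sigma'}$ has one particle more or fewer than $\omega_\sigma$, localized at that site. For each species, both empty and occupied stars of $\mathcal T_n$ have positive density. Taking $n$ large proves (iv).

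For the one-component gas, omit Step 3 and all $B$ variables. The rest of the proof is unchanged. ∎

*Conclusions and discussion* – We have shown that bosons can generate their own Bose glass through finite, rapidly decaying pair interactions. There is no external potential, and every particle hops. Compared with the evidence of Ref. [5], the stiffness is proved to vanish, the low-energy localized excitations are constructed, and the quasicrystal is the exact ground state among all competitors.

The state is also stable at fixed filling. The construction uses only that $W_1$ is small, translation invariant and conserves both particle numbers. Any sufficiently weak finite-range perturbation with these symmetries can be included in it, provided degenerate ground states are averaged over translations.

The result has clear limits. The potential is engineered and $t_0$ is extremely small. The filling $\rho_A$ is fixed, and $\mathcal F$ is a Cantor set. The compressibility is infinite, as at the irrational points of a devil's staircase, and we do not obtain an interval of chemical potentials. The order is limit-periodic rather than dodecagonal, and the low-energy units are single sites rather than superfluid rings. Whether the continuum Lifshitz–Petrich–Gaussian model of Ref. [5] has a strict BG phase remains open.
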